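# A Short Proof of the 10n/21 Bound for Connected Dominating Sets in Triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose, Dujmović, Houdrouge, Morin, and Odak proved that a planar triangulation with $n$ vertices has a connected dominating set with at most $10n/21$ vertices. We give a short, self-contained proof of this theorem. The argument uses only that the graph is connected and that the neighbourhood of each vertex induces a $2$-connected graph. It therefore gives the same bound for triangulations of every surface, removing the $O(\sqrt{gn})$ term from the known bound for Euler genus $g$.

**Keywords.** connected domination, triangulations, spanning trees with many leaves, locally $2$-connected graphs

## 1 Introduction

A *connected dominating set* of a graph $G$ is a set $X\subseteq V(G)$ such that $G[X]$ is connected and every vertex outside $X$ has a neighbour in $X$. If $G$ has $n\ge 3$ vertices, then attaching the vertices outside $X$ to a spanning tree of $G[X]$ gives a spanning tree of $G$ with at least $n-|X|$ leaves. Conversely, the non-leaves of a spanning tree form a connected dominating set.

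This paper concerns *triangulations*, the edge-maximal planar graphs on three or more vertices. Albertson, Berman, Hutchinson, and Thomassen [1] showed in 1990 that, for $n\ge4$, an $n$-vertex triangulation has a spanning tree without vertices of degree $2$. This yields a connected dominating set of size at most $n/2-1$. Chen, Ren, and Shan [3] extended the result to connected graphs in which every neighbourhood induces a connected graph. The constant $1/2$ was first beaten by Bose, Dujmović, Houdrouge, Morin, and Odak [2].

**Theorem 1** ([2]). *Let $G$ be a triangulation with $n\ge 3$ vertices. Then $G$ has a connected dominating set with at most $10n/21$ vertices or, equivalently, a spanning tree with at least $11n/21$ leaves.*

To our knowledge, this is still the best upper bound, and the proof in [2] is the only one available. In the other direction, Enami, Matsumoto, and Yashima [4] constructed triangulations that require $7n/18-O(1)$ vertices. For triangulations of a surface of Euler genus $g$, the bound $10n/21+O(\sqrt{gn})$ is obtained in [2] by cutting the surface into planar pieces.

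We give a much shorter proof of Theorem 1, which makes no use of planarity. A graph is *locally $2$-connected* if the neighbours of each vertex induce a $2$-connected graph. A $2$-connected graph has at least three vertices, so a locally $2$-connected graph has minimum degree at least $3$.

**Theorem 2.** *Let $G$ be a connected, locally $2$-connected graph with $n$ vertices, and let $r$ be a vertex of degree $d$. Then $G$ has a connected dominating set that contains $r$ and has size at most*
$$\frac{10n+11-6d}{21}\le\frac{10n-7}{21}.$$

Theorem 1 follows at once. In a triangulation with $n\ge4$, the neighbours of each vertex, taken in their cyclic order, form a cycle, so Theorem 2 applies. For $n=3$, one vertex suffices.

### 1.1 Outline

**Overview of the Approach.** We choose a connected set $X$ that minimizes a potential function, and show that it leaves no vertex undominated. The potential, including its weights, is taken from [2]. It belongs to the "dead leaves" method of Griggs, Kleitman, and Shastri [5] and Kleitman and West [6], which rewards a dominated vertex once all its neighbours are dominated. The two small extensions of $X$ used in Section 3.1 also come from [2], where the second is called a $2$–$3$ combo.

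Two observations shorten the proof.

1. In [2], the combo is applied at a vertex of the outer layer of the undominated graph only if that vertex has two neighbours in the next layer. In fact it pays for itself whenever the vertex has four undominated neighbours, wherever they lie. As a result, the only undominated components with a second layer are wheels.
2. Any other component with an edge can be split into stars, and each star can be dominated by one or two vertices.

These observations replace the dom-minimal reductions, the case analysis for inner leaves and isolated vertices, and the $3$-colouring argument over block-cut trees in [2]. No result of [2] is used in our proofs.

**Paper Organization.** Section 2 defines $X$ and derives the one inequality that we need. Section 3 proves Theorem 2, and with it Theorem 1. Section 4 treats surfaces, and Section 5 gives some closing remarks.

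## 2 The General Strategy

Graphs are finite and simple. For a set $S$ of vertices, $N[S]$ consists of $S$ and all neighbours of its vertices, and $N(S):=N[S]\setminus S$. We write $N[v]$ and $N(v)$ when $S=\{v\}$. Throughout Sections 2 and 3, $G$ and $r$ are as in Theorem 2.

For $Y\subseteq V(G)$, let
$$I(Y):=V(G)\setminus N[Y],\qquad B(Y):=N(I(Y)),$$
and
$$\Phi(Y):=21|Y|+10|I(Y)|+4|B(Y)|.$$

Among all sets that contain $r$ and induce a connected graph, choose $X$ so that $\Phi(X)$ is minimum and, subject to this, $|X|$ is maximum. Write $I:=I(X)$ and $B:=B(X)$. Our goal is to prove that $I=\emptyset$.

The vertices of $I$ are *inner* vertices, and $N^+(v):=N(v)\cap I$ is the set of *inner neighbours* of $v$. By definition, every neighbour of an inner vertex is in $I\cup B$. Every vertex of $B$ lies outside $X$ and has a neighbour in $X$.

**Lemma 3.** *Let $S\subseteq I\cup B$ be a non-empty set such that $G[X\cup S]$ is connected, and define*
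$$D:=N[S]\cap I,\qquad K:=\{v\in B: N^+(v)\subseteq D\},\qquad R:=\{w\in D: N^+(w)\not\subseteq D\}.$$
*Then*
$$10|D|+4|K|<21|S|+4|R|. \tag{1}$$

*Proof.* We have $I(X\cup S)=I\setminus D$ and $B(X\cup S)=(B\setminus K)\cup R$. Hence
$$\Phi(X\cup S)-\Phi(X)=21|S|-10|D|-4|K|+4|R|.$$
Since $X\cup S$ is larger than $X$, the choice of $X$ implies that this difference is positive. ∎

In words, adding $S$ to $X$ dominates the vertices of $D$, removes $K$ from $B$, and adds $R$ to $B$. Whenever we apply (1) to a set $S$, the letters $D$, $K$, and $R$ have these meanings.

## 3 Proof of the Main Theorem

### 3.1 Bounding Inner Degrees

**Lemma 4.** *Every vertex $v\in B$ has at most two inner neighbours.*

*Proof.* Let $t:=|N^+(v)|$ and take $S:=\{v\}$. Then $|D|=t$, $v\in K$, and $|R|\le t$. By (1), $10t+4<21+4t$, so $t\le2$. ∎

An inner vertex is *exposed* if it has a neighbour in $B$. A *cap* of an edge $wx$ of $G[I]$ is a vertex $v\in B$ adjacent to both $w$ and $x$. By Lemma 4, such a cap has $N^+(v)=\{w,x\}$.

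**Lemma 5.** *Let $w$ be an exposed vertex with $t\ge1$ inner neighbours. Then $w$ is adjacent to at least two caps, and $t\le 3$.*

*Proof.* The non-empty sets $N(w)\cap B$ and $N^+(w)$ partition the vertices of the $2$-connected graph $G[N(w)]$, so at least two edges join them. The endpoint in $B$ of each such edge is a cap. These endpoints are distinct, since otherwise one of them would have three inner neighbours, contrary to Lemma 4.

Let $v$ be a cap adjacent to $w$ and take $S:=\{v,w\}$. Then $D=\{w\}\cup N^+(w)$. Every cap adjacent to $w$ is in $K$, and $w\notin R$. By (1),
$$10(t+1)+8<42+4t,$$
so $t<4$. ∎

### 3.2 Components with an Unexposed Vertex

We identify each component of $G[I]$ with its vertex set. The next lemma shows that a component with an unexposed vertex is a wheel. Its proof propagates a degree condition around the hub, as in the description of critical graphs in [2].

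**Lemma 6.** *Let $C$ be a component of $G[I]$. Then either every vertex of $C$ is exposed, or $C$ has exactly one unexposed vertex $h$ and $C=N[h]$.*

*Proof.* Since $G$ is connected and $X\neq\emptyset$, some vertex of $C$ is exposed. Suppose that $C$ also has an unexposed vertex. Then some unexposed $h\in C$ has an exposed neighbour. Note that $N[h]\subseteq C$.

Let $w$ be any exposed neighbour of $h$. In the $2$-connected graph $G[N(h)]$, the vertex $w$ has two distinct neighbours $x$ and $y$. By Lemma 5, $N^+(w)=\{h,x,y\}$. The graph $G[N(w)]-y$ is connected, and its vertices are $h$, $x$, and a non-empty subset of $B$. Since $h$ has no neighbour in $B$, the vertex $x$ has one. Thus $x$ is exposed and, by symmetry, so is $y$.

So, for every exposed neighbour $w$ of $h$, the inner neighbours of $w$ other than $h$ are again exposed neighbours of $h$. Since $G[N(h)]$ is connected, every neighbour of $h$ is exposed and has all its inner neighbours in $N[h]$. Hence $C=N[h]$. ∎

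### 3.3 Eliminating Inner Edges

**Lemma 7.** *The graph $G[I]$ has no edges.*

*Proof.* Suppose that $C$ is a component of $G[I]$ with $|C|\ge2$. Let $k$ be the number of exposed vertices in $C$, and let $A$ be the set of caps of edges of $C$. Each exposed vertex of $C$ has at least two neighbours in $A$, by Lemma 5, and each vertex of $A$ has exactly two neighbours in $C$. Therefore $|A|\ge k$.

We will find a set $S\subseteq C\cup A$ such that $C\subseteq N[S]$, the graph $G[X\cup S]$ is connected, and
$$21|S|\le 10|C|+4k. \tag{2}$$
For such a set, $D=C$, $K\supseteq A$, and $R=\emptyset$, so (2) contradicts (1). Lemma 6 leaves two cases.

*Case 1: Every vertex of $C$ is exposed, so $k=|C|$.* By Lemma 5, the edges of $C$ that have a cap cover all vertices of $C$. Let $F$ be an inclusion-minimal set of such edges that covers $C$. By minimality, every edge of $F$ has an endpoint that is on no other edge of $F$. Thus $F$ partitions $C$ into stars, each with at least two vertices.

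For each star with two vertices, put a cap of its edge into $S$. For each larger star, put its centre and a cap of one of its edges into $S$. Then $C\subseteq N[S]$ and $G[X\cup S]$ is connected. Moreover $|S|\le 2|C|/3$, so $21|S|\le14|C|=10|C|+4k$.

*Case 2: $C=N[h]$, where $h$ is the only unexposed vertex of $C$.* Here $k=|N(h)|\ge3$ and $10|C|+4k=14k+10$. Choose $w\in N(h)$ and a cap $v$ adjacent to $w$. If $k=3$, then $C$ is a clique, and $S:=\{v,w\}$ satisfies (2) because $42\le52$. If $k\ge4$, then $S:=\{v,w,h\}$ satisfies (2) because $63\le66\le14k+10$. In both cases $C\subseteq N[S]$ and $G[X\cup S]$ is connected. ∎

### 3.4 Finishing the Proof

*Proof of Theorem 2.* Suppose that there is a vertex $w\in I$. By Lemma 7, $N(w)\subseteq B$, and $R=\emptyset$ for every choice of $S$.

If some $v\in N(w)$ has two inner neighbours, take $S:=\{v\}$. Then $|D|=2$ and $v\in K$, so (1) gives $24<21$. Otherwise, $w$ is the only inner neighbour of each vertex in $N(w)$. Take $S:=\{v\}$ for any $v\in N(w)$. Then $D=\{w\}$ and $|K|\ge|N(w)|\ge3$, so (1) gives $22<21$.

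Both are contradictions, so $I=B=\emptyset$ and $X$ is a connected dominating set containing $r$. Finally, $B(\{r\})\subseteq N(r)$, so
$$21|X|=\Phi(X)\le\Phi(\{r\})\le 21+10(n-1-d)+4d=10n+11-6d.$$
The second bound in the theorem follows from $d\ge3$. ∎

## 4 Connected Domination in Surface Triangulations

A *surface triangulation* is a simple graph embedded in a closed connected surface so that every face is a disc bounded by a $3$-cycle. Such a graph is connected. If it has at least four vertices, then the neighbours of each vertex form a cycle in their order around that vertex, so the graph is locally $2$-connected.

For the plane, [2] proves a slightly sharper form of Theorem 1, in which the set has size at most $(10n-18)/21$ and meets the outer face. This form also follows from Theorem 2, on every surface.

**Theorem 8.** *Let $G$ be a surface triangulation with $n\ge4$ vertices, and let $xyz$ be a face of $G$. Then $G$ has a connected dominating set of size at most $(10n-18)/21$ that contains at least one of $x$, $y$, and $z$.*

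*Proof.* Place a new vertex $r$ in the face $xyz$ and join it to $x$, $y$, and $z$. The result is a surface triangulation $G^+$ with $n+1$ vertices. By Theorem 2, $G^+$ has a connected dominating set $X^+$ with $r\in X^+$ and $|X^+|\le(10n+3)/21$.

Since $n\ge4$, the vertex $r$ alone does not dominate $G^+$. As $G^+[X^+]$ is connected, $X^+$ therefore contains one of $x$, $y$, and $z$. These three vertices form a clique, so $X^+\setminus\{r\}$ is connected and dominates $G$. Its size is at most $(10n+3)/21-1=(10n-18)/21$. ∎

## 5 Conclusions

The $10n/21$ bound depends only on local $2$-connectivity. The graph drawing applications in [2] use the planar bound only through the statements of Theorems 1 and 8, so they can also be based on the proof given here.

The hypothesis of Theorem 2 cannot be weakened to connected neighbourhoods. Take disjoint pairs of vertices $L_1,\ldots,L_k$, with $k\ge3$, and make each $L_i\cup L_{i+1}$ a clique. Every neighbourhood in this graph is connected. However, a connected dominating set must meet each of the separators $L_2,\ldots,L_{k-1}$, so it has at least $n/2-2$ vertices.

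Reweighting the potential does not improve the constant in our argument. Give the vertices of $X$, $I$, and $B$ weights $1$, $a$, and $b$, respectively. The case $t=4$ of Lemma 5 needs $5a-2b\ge2$, and a triangle with three caps in Lemma 7 needs $3a+3b\ge2$. Together these force $a\ge10/21$.

We end with two questions.

1. Can the gap between $7/18$ and $10/21$ for planar triangulations, highlighted in [2], be narrowed by using longer extensions in Lemma 5?
2. Is the optimal constant for connected, locally $2$-connected graphs larger than the optimal constant for planar triangulations?
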